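\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Assumptions}[Theorem]{Assumptions}
\newtheorem{Notation}[Theorem]{Notation}
\numberwithin{equation}{section}

\title[Singularities of $\bA^1$-curves]{Singularities of $\bA^1$-curves\\ and enumerativity of log BPS numbers}
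\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Log Gromov--Witten theory, log Calabi--Yau surfaces, nodal curves, Betti map}
\subjclass[2020]{14N35, 14N10, 14H20, 14J26, 11G50}

\begin{document}

\begin{abstract}
Choi, van Garrel, Katz and Takahashi expect the maximally tangent rational curves on a general log Calabi--Yau surface with smooth boundary to be nodal, so that log BPS numbers count them with multiplicity one. We prove this for all but finitely many ample classes of any given degree over a conic bundle, on every del Pezzo surface of degree at most $6$. In degree $7$ we prove that the curves are immersed and smooth along the boundary, which suffices for enumerativity. The results hold for every elliptic boundary curve, at every point of contact, and for any number of blown-up points. The proof shows that a bad singularity forces an algebraic relation of bounded complexity among the moduli, and then excludes this relation by a height inequality for families of Jacobians.
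\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex projective rational surface and let $D\in|-K_X|$ be a smooth curve. We study \emph{$\bA^1$-curves}, that is, integral rational curves $C\subset X$ whose normalization has exactly one point over $D$. These curves are rigid, and they are counted virtually by the genus $0$ log Gromov--Witten invariants of maximal tangency. Choi, van Garrel, Katz and Takahashi expect the following when $(X,D)$ is general.
\begin{enumerate}
\item[(A)] Every $\bA^1$-curve is immersed, and is smooth at its point on $D$ \cite[\S1.1 and Definition 1.2]{CGKT3}.
\item[(B)] Every $\bA^1$-curve is nodal \cite[\S1.1]{CGKT2}.
\item[(C)] Two distinct $\bA^1$-curves $C,\tilde C$ through the same $P\in D$ satisfy $(C\cdot\tilde C)_P=\min\{C\cdot D,\tilde C\cdot D\}$ \cite[Remark 1.15]{CGKT3}.
\end{enumerate}
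They formulate (A) and (B) for primitive points of contact. Theorem \ref{thm:main} establishes all three statements in a range of classes in which both the arithmetic genus and the degree over a conic bundle are unbounded. It does not cover all classes, and Section \ref{sec:open} says what is left open.

\subsection{Virtual and actual counts}

Let $\beta$ be a curve class with $w=\beta\cdot D>0$. An $\bA^1$-curve of class $\beta$ meets $D$ at one of the $w^2$ points of
\[
D(\beta)=\{P\in D : wP\sim\beta|_D\},
\]
and the log Gromov--Witten invariant splits as $\cN_\beta(X,D)=\sum_P\cN^P_\beta(X,D)$. Suppose that $X$ is a del Pezzo surface. The point $P$ is called \emph{$\beta$-primitive} if there is no decomposition $\beta=\beta'+\beta''$ into nonzero pseudo-effective classes with $P\in D(\beta')$. At such a point $\cN^P_\beta(X,D)$ equals the log BPS number $m^P_\beta$, and it is a sum of positive multiplicities over the $\bA^1$-curves. An immersed curve has multiplicity $1$ \cite[Proposition 1.7]{CGKT2}. For a curve that is smooth at $P$, the multiplicity is the Euler characteristic of its compactified Jacobian \cite[Corollary 1.12]{CGKT3}.

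In \cite{CGKT3}, smoothness at $P$ of all the curves is called Condition $(\bullet)$, and it is a hypothesis in the enumerative interpretation of local BPS numbers. The triple $(X,D,P)$ is called \emph{idealized} for $\beta$ if $\cN^P_\beta(X,D)$ is the number of $\bA^1$-curves. Statement (A) gives both properties at a primitive point. Statement (C) is the genericity hypothesis in the formula \cite[Theorem 1.14]{CGKT3} for curves with two components.

The classical method for such questions \cite{AC,CH} uses the deformations of a curve inside its surface. For example, it shows that $C$ is immersed away from $D$ when $C$ meets some $(-1)$-curve once, since $C$ then moves on the blown-down surface. It gives nothing for curves that stay rigid. For these, we know only of the explicit calculations in low degree or genus \cite{Tak,CGKT2}. The existence of infinitely many $\bA^1$-curves is proved in \cite{CZ}, and the virtual counts for $\PP^2$ are determined in \cite{Bou}.

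\subsection{The main theorem}

\begin{Notation}\label{not:main}
Let $D\subset\PP^2$ be any smooth cubic. Let $X$ be the blow-up of $\PP^2$ at distinct points $O,P_1,\dots,P_n\in D$, with exceptional curves $E,E_1,\dots,E_n$. We also write $D$ for the strict transform of $D$. The lines through $O$ define a conic bundle $\pi:X\to\PP^1$ with fiber class $F$. For a class
\[
\beta=dF+kE-\sum_{i=1}^n m_iE_i
\]
we have $k=\beta\cdot F$ and $w=\beta\cdot D=2d+k-\sum m_i$. An index $i\geq1$ is \emph{active} if $0<m_i<k$, that is, if $\beta$ is positive on both components of the fiber containing $E_i$. We write $r$ for the number of active indices.
\end{Notation}

\begin{Theorem}\label{thm:main}
For every $k\geq2$ there is a constant $w_*(k)$ with the following property. Let $D$, $n$ and $\beta$ be arbitrary with $\beta\cdot F=k$, and let $(O,P_1,\dots,P_n)\in D^{n+1}$ be general.
\begin{enumerate}
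\item[(A)] If $r\geq1$ and $w\geq w_*(k)$, or if $r\geq2k-1$, then every $\bA^1$-curve of class $\beta$ is immersed and is smooth at its point on $D$.
\item[(B)] If $r\geq2$ and $w\geq w_*(k)$, or if $r\geq2k$, then every $\bA^1$-curve of class $\beta$ is nodal.
\item[(C)] If $r\geq1$ and $w\geq w_*(k)$, or if $r\geq4k-3$, then two distinct $\bA^1$-curves of class $\beta$ through the same $P\in D$ meet there with multiplicity exactly $w$.
\end{enumerate}
\end{Theorem}

Here ``general'' means outside a proper closed subset that depends on $\beta$. Neither the class nor the point of contact has to be primitive. The hypothesis $r\geq1$ in (A) cannot be dropped, by Example \ref{ex:sharp}.

\subsection{Log and local BPS numbers}

On a del Pezzo surface of degree at most $7$, every conic class arises as in Notation \ref{not:main} from a suitable blow-down, and every ample class has $r=8-K_X^2$. Let $n_\beta(K_X)$ be the genus $0$ BPS number of the total space of $K_X$.

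\begin{Corollary}\label{cor:bps}
Fix a deformation type of del Pezzo surfaces of degree at most $7$, a conic class $F$ and an integer $k$. For all but finitely many ample classes $\beta$ with $\beta\cdot F=k$, a general pair $(X,D)$ has the following properties.
\begin{enumerate}
\item Condition $(\bullet)$ holds at every $P\in D(\beta)$. If $K_X^2\leq6$, all $\bA^1$-curves of class $\beta$ are nodal.
\item The triple $(X,D,P)$ is idealized for every $\beta$-primitive $P$.
\item If $\beta$ is indivisible in $\Pic X$, then for every $P\in D(\beta)$,
\[
n_\beta(K_X)=(-1)^{w-1}\,w\cdot\#\{\bA^1\text{-curves of class }\beta\text{ through }P\}.
\]
\end{enumerate}
In particular, for any ample class $\beta_0$ this applies to $\beta=\beta_0+NF$ for all large $N$.
\end{Corollary}

For these classes, part (3) is \cite[Theorem 1.3]{CGKT3} with both of its hypotheses removed and all of its multiplicities equal to $1$.

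\subsection{Outline of the proof}

Projecting an $\bA^1$-curve by $\pi$ gives a rational function $x(t)$ of degree $k$. Its complexity does not grow with $w$. Let $a_i=\pi(P_i)$. The curve $E_i$ cuts out a part $I_i$ of the fiber $x^{-1}(a_i)$.

In Section \ref{sec:var} we compute how the curve varies when $P_i$ moves. The variation is an explicit $1$-form depending only on $x$ and $I_i$. A singularity worse than a node imposes a linear condition on this form, and hence an equation relating $x$ and $a_i$. In Section \ref{sec:thin} we show that this equation cannot persist if $a_i$ moves while $x$ stays fixed.

If $r$ is large, the $a_i$ really can be moved with $x$ fixed, and we have a contradiction. Otherwise we use a Pell--Abel relation $w\sigma+\sigma'=0$ in the Jacobian of a hyperelliptic curve attached to $x$. In Section \ref{sec:height} we deduce from it that $x$ is almost fixed when $w$ is large: as $a_i$ varies over $\Qb$, the height of $x$ grows at most like $w^{-2}$ times the height of $a_i$. This is again incompatible with an equation of bounded complexity.

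The main external input is the height inequality of Dimitrov, Gao and Habegger \cite{DGH}. We use it in the manner of Silverman's specialization theorem \cite{Sil}. The linear conditions imposed by singularities are the classical ones of \cite{AC}, and the count of zeros in Lemma \ref{lem:const} follows the variational method of Clemens, Ein and Voisin, see \cite{Voi}. Betti maps for the Pell--Abel equation are studied in \cite{ACZ,BCZ}, and they are used to bound tangencies on elliptic surfaces in \cite{UU}. Our treatment by differentials with imaginary periods is close to \cite{GK}.

\section{Examples and comparisons}

\subsection{K3 surfaces}

Chen \cite{Chen02} proved that all rational curves in the primitive class of a general K3 surface are nodal, and this is what makes the Yau--Zaslow formula enumerative. Corollary \ref{cor:bps} plays the same role for log BPS numbers. Chen degenerates the surface and uses the primitivity of the class in an essential way. We use no degeneration, and the divisibility of $\beta$ plays no part in Theorem \ref{thm:main}.

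\subsection{Two examples}

\begin{Example}
Adding $NF$ to $\beta$ preserves $k$ and $r$, raises $w$ by $2N$, and raises the arithmetic genus by $N(k-1)$. So the explicit ranges in Theorem \ref{thm:main} already contain classes of arbitrarily large genus. On a cubic surface, the class $-K_X+NF$ has $k=2$ and $r=5$, and (A), (B) and (C) hold for all $N\geq0$. On a del Pezzo surface of degree $1$, statement (A) holds for every ample class with $\beta\cdot F\leq4$, and (B) holds for every ample class with $\beta\cdot F\leq3$.
\end{Example}

\begin{Example}\label{ex:sharp}
Let $D$ be the cubic $Y^2Z=X^3+Z^3$. The cuspidal cubic $Y^2Z=X^3$ is an $\bA^1$-curve \cite[\S1.1]{CGKT2}. Blowing up a general $O\in D$ gives a cuspidal $\bA^1$-curve $C\subset\mathbb{F}_1$ with $k=3$, $w=9$ and $r=0$.

We can identify $\mathbb{F}_1$ with the bundle of lines in $(\pi|_D)_*L$, where $L$ is a general line bundle of degree $1$ on $D$. Then $D$ is the zero locus of the norm. For odd $N$, taking $N$-th powers defines a rational map to the bundle of lines in $(\pi|_D)_*L^N$, which is again the blow-up of $\PP^2$ at a general point of $D$. This map pulls $D$ back to $ND$. It is regular away from the four ramification points of $\pi|_D$, and it is birational on $C$ by Lemma \ref{lem:div}(2) below. The image of $C$ is a non-immersed $\bA^1$-curve with $k=3$, $w=9N$ and $r=0$.
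\end{Example}

\subsection{What remains open}\label{sec:open}

Our proof does not give a value for $w_*(k)$, and for each $k$ it leaves finitely many ample classes undecided. It does not prove nodality when $r=1$. It says nothing about $\PP^2$, $\PP^1\times\PP^1$ or $\mathbb{F}_1$. Example \ref{ex:sharp} indicates that a proof for these surfaces has to vary the modulus of $D$, which ours never does.

\section{The variation of an $\bA^1$-curve}\label{sec:var}

\subsection{Coordinates}

\begin{Assumptions}\label{ass}
In Notation \ref{not:main}, let $K\subset\CC$ be a countable algebraically closed field over which $D$ is defined. Assume that $O,P_1,\dots,P_n$ generate a field of transcendence degree $n+1$ over $K$. Let $C$ be an $\bA^1$-curve of class $\beta$ with $k\geq2$. Let $f:\PP^1\to X$ be its normalization, with coordinate $t$ chosen so that $f(\infty)=P\in D$.
\end{Assumptions}

We keep these assumptions until the end of Section \ref{sec:height}.

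Give $D$ its group law with a flex as origin, and choose $R$ with $2R=-O$. The fibers of $\pi|_D$ are the pairs $R\pm Q$. We may therefore choose a coordinate $x$ on the base of $\pi$ such that $Q\mapsto x(R+Q)$ is defined over $K$. After a M\"obius transformation over $K$, the fiber $x=\infty$ is irreducible and meets $C\cup D$ in $k+2$ distinct points. The curve $D$ has an equation
\[
y^2=\Delta(x)=\prod_{j=1}^4(x-e_j),\qquad e_j\in K,
\]
with involution $\iota:y\mapsto-y$. We put $P_0=P$ and $a_i=x(P_i)$ for $0\leq i\leq n$.

\begin{Lemma}\label{lem:indep}
The numbers $a_0,\dots,a_n$ are algebraically independent over $K$.
\end{Lemma}

\begin{proof}
In the group law, $wP\sim\beta|_D$ reads $wP=(k-d)O-\sum_{i\geq1} m_iP_i$. Equivalently,
\[
w(P-R)+\sum_{i\geq1} m_i(P_i-R)=-3kR.
\]
Each $P_i-R$ is algebraic over $K(a_i)$. Hence $R$, and with it $O,P_1,\dots,P_n$, is algebraic over $K(a_0,\dots,a_n)$.
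\end{proof}

We also write $x=x(t)$ for the function $x\circ f$, which has degree $k$. Let $t_1=t,t_2,\dots,t_k$ be the conjugates of $t$ in an algebraic closure of $\CC(x)$. Their Galois group $G$ permutes them transitively, and so acts on $\QQ^k$. We write $\QQ^k_0$ for the subspace of vectors with sum $0$.

Since $\PP^1$ does not dominate $D$, we have $y\notin\CC(t)$. Let $\Gamma$ be the smooth projective curve with function field $\CC(t,y)$. It is a double cover of the $t$-line, with involution $\iota$, and a cover of $D$ of degree $k$. For a function or form $h$ on $\Gamma$, we write $h^{(j)}$ for the result of replacing $t$ by $t_j$ and keeping $y$.

\begin{Definition}
For $i\geq1$ put $I_i=f^*E_i$ and $w_i=1$. Put $I_0=[\infty]$, $m_0=1$ and $w_0=w$. For $0\leq i\leq n$ let
\[
\nu_i=I_i-\frac{m_i}{k}\,x^*[a_i].
\]
This is a $\QQ$-divisor of degree $0$ supported on $x^{-1}(a_i)$. Let $\alpha_i$ be the rational $1$-form on $\PP^1$ with at most simple poles and residue divisor $\nu_i$.
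\end{Definition}

If $i\geq1$ is not active, then $\nu_i=0$. If $\alpha_i\neq0$, it has at most $k$ poles, so
\begin{equation}\label{eq:zeros}
\alpha_i\text{ has at most }k-2\text{ zeros, counted with multiplicity.}
\end{equation}
For a divisor supported on $x^{-1}(a_i)$, the superscripts $+$ and $-$ denote its lifts to $\Gamma$ over $P_i$ and over $\iota P_i$.

\subsection{A Pell--Abel relation}

Let $\bar X$ be the blow-up of $\PP^2$ at $O$ alone. The pullback of $D\subset\bar X$ to the $t$-line is $\sum_{i\geq0}w_iI_i$.

A \emph{fiber coordinate} is a rational function $z$ on $X$ with $\CC(X)=\CC(x,z)$ and $z|_D=y$. It is \emph{adapted to} $b\in\CC$ if $(x,z)$ trivializes the $\PP^1$-bundle $\bar X$ near $b$. In that case $D$ is given there by $z^2=\Delta$.

Adapted coordinates exist. Take a local trivialization whose section at infinity misses $D$, and complete the square in the equation of $D$. The resulting coordinate restricts to $h(x)y$ on $D$. Since $D$ is smooth, $h$ is a unit at $b$, and we divide by it. The point $b=\infty$ is treated like any other after replacing $(x,y,z)$ by $(1/x,y/x^2,z/x^2)$.

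Given a fiber coordinate, we restrict it to $C$ and define functions on $\Gamma$ by
\[
u=\frac{z-y}{z+y},\qquad v=\frac{u^k}{\Nm u},\qquad\text{where }\Nm u=\prod_{j=1}^k u^{(j)}.
\]
Both are inverted by $\iota$. Changing $z$ multiplies $u$ by an element of $\CC(D)^*$, because it does not change the zero or the pole of $u$ on the generic fiber. Thus $v$ and the ratios $u^{(j)}/u^{(j')}$ do not depend on $z$.

\begin{Lemma}\label{lem:div}
\begin{enumerate}
\item We have $\operatorname{div}(v)=k\sum_{i=0}^n w_i(\nu_i^+-\nu_i^-)$.
\item For $j\neq j'$, the ratio $u^{(j)}/u^{(j')}$ is not constant.
\end{enumerate}
\end{Lemma}

\begin{proof}
Work over a point $b$, with $z$ adapted to $b$. If $\Delta(b)\neq0$, then $u$ and $1/u$ are local equations of the two branches of $D$. So over $b$ the divisor of $u$ agrees with $\sum w_i(I_i^+-I_i^-)$. If $\Delta(b)=0$, the curve misses $D$ over $b$ by Lemma \ref{lem:indep}. Then $z$ has no zero over $b$, and $u=1$ at every point of $\Gamma$ over $b$. This proves (1).

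The last observation also shows that a constant ratio $u^{(j)}/u^{(j')}$ must equal $1$. Then $z^{(j)}=z^{(j')}$, which contradicts $\CC(x,z)=\CC(t)$.
\end{proof}

\subsection{Moving one point}

By Lemma \ref{lem:indep}, there are $K$-linear derivations $\partial_0,\dots,\partial_n$ of $\CC$ with $\partial_ia_j=\delta_{ij}$. Extend them to $\CC(x)$ by $\partial_ix=0$, and then uniquely to its algebraic closure. They kill $y$, and they commute with $d/dx$ and with Galois conjugation over $\CC(x)$.

\begin{Proposition}\label{prop:var}
Let $0\leq i\leq n$.
\begin{enumerate}
\item We have $\displaystyle\frac{\partial_iv}{v}\,\frac{dx}{y}=-\frac{kw_i}{y(P_i)}\,\alpha_i$.
\item If $b\in\CC$ and $\partial_ib=0$, then $\alpha_i/dx$ is regular at every point over $b$.
\item Let $q_1,\dots,q_l\in\CC$ have the same image $Q\in X\setminus D$, with $x(Q)\neq a_i,\infty$. If $\sum_j\lambda_jf'(q_j)=0$ in $T_QX$, then $\sum_j\lambda_j\,(\alpha_i/dt)(q_j)=0$.
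\end{enumerate}
\end{Proposition}

\begin{proof}
Write $\partial=\partial_i$ and
\[
\eta=\frac{\partial u}{u}\,\frac{dx}{y}=\frac{2\,\partial z}{z^2-\Delta}\,dx.
\]
This is a rational form on the $t$-line. The left side of (1) equals $k\eta-x^*\Tr\eta$ and does not depend on $z$. So we may study it over a point $b$ with $z$ adapted to $b$.

Let $q$ be a point over $b$ with ramification index $\rho$, and let $s$ be a formal parameter at $q$ with $s^\rho=x-b$. Let $\partial^s$ act on $\CC((s))$ by applying $\partial$ to the coefficients. Then $\partial^s-(\partial b)\,d/dx$ extends $\partial|_\CC$ and kills $x$. It therefore agrees with $\partial$ on algebraic functions of $x$. If $\Delta(b)\neq0$, we obtain
\[
\eta=\frac{\partial^su}{u}\,\frac{dx}{y}-\frac{\partial b}{y}\,\frac{du}{u},
\]
and $\partial^su/u$ is regular at $q$. If $\Delta(b)=0$, then $\partial b=0$ and $1/z$ is regular at $q$, so that
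\[
\frac{\eta}{dx}=-\frac{2\,\partial^s(1/z)}{1-\Delta/z^2}
\]
is regular at $q$.

Thus $\eta/dx$ is regular over $b$ whenever $\partial b=0$. Moreover $\eta$ is regular over $b$ unless $b=a_i$. Over $a_i$ it has at most simple poles, with residue divisor $-w_iI_i/y(P_i)$. Taking traces gives (1) and (2).

For (3), take $b=x(Q)$. The form $\Tr\eta$ is regular at $b$, so $x^*\Tr\eta$ satisfies the required relation. It remains to prove the relation for $\eta$.

Let $\partial_X$ be the derivation of $\CC(X)$ that extends $\partial|_\CC$ and kills $x$ and $z$. There are \'etale coordinates $\xi_1,\xi_2$ at $Q$ that are killed by $\partial_X$. If $Q$ lies on no $E_j$, take $x$ and $z^{\pm1}$. If $Q\in E_j$, then $j\neq i$, so $\partial$ kills $a_j$ and $y(P_j)$. In this case take a standard chart of the blow-up of the point $(x,z)=(a_j,y(P_j))$.

Let $\partial^t$ be the derivation of $\CC(t)$ that extends $\partial|_\CC$ and kills $t$. Then $\theta=\partial^t\circ f^*-f^*\circ\partial_X$ is a rational vector field along $f$. The form $\Omega=2\,dz\wedge dx/(z^2-\Delta)$ is regular at $Q$. Since $\partial-\partial^t$ is a multiple of $d/dt$, we have $\eta=\Omega(\theta,f')\,dt$. By the chain rule, $\theta$ is regular at $q_j$, and
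\[
\theta(q_j)=\theta_Q-(\partial q_j)f'(q_j),
\]
where $\theta_Q\in T_QX$ has components $\partial(\xi_1(Q))$ and $\partial(\xi_2(Q))$. Hence $(\eta/dt)(q_j)=\Omega(\theta_Q,f'(q_j))$ for every $j$, and the relation follows.
\end{proof}

\subsection{Relations among the sheets}

\begin{Lemma}\label{lem:const}
Assume that $\alpha_i\neq0$. If $\chi\in\CC(t)$ and $\partial_i\chi=0$, then $\chi\in\CC(x)$.
\end{Lemma}

\begin{proof}
Let $\CC_0$ be the kernel of $\partial_i$ on $\CC$, an algebraically closed field. Applying $\partial_i$ to the minimal equation of $\chi$ over $\CC(x)$ shows that its coefficients are killed by $\partial_i$, and so lie in $\CC_0(x)$. Hence the intermediate cover with function field $\CC(x,\chi)$ has all its branch points in $\CC_0$.

Suppose that this cover has degree $k'\geq2$. The pullback of its ramification divisor to the $t$-line has degree $(2k'-2)k/k'\geq k$. The form $dx$ vanishes on this divisor. By Proposition \ref{prop:var}(2), so does $\alpha_i$, contrary to \eqref{eq:zeros}.
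\end{proof}

We will apply this to the function $\varphi=y\,d\log v/dx$, which lies in $\CC(t)$ and has trace $0$. By Proposition \ref{prop:var}(1),
\begin{equation}\label{eq:phi}
\partial_i\varphi=-\frac{kw_i}{y(P_i)}\;y\,\frac{d}{dx}\Big(y\,\frac{\alpha_i}{dx}\Big).
\end{equation}
We will also use the following elementary fact. If $M\subset\QQ^k$ is $G$-stable, let $c_M$ be the orthogonal projection to $M$ of the first basis vector. Then $c_M$ is fixed by the stabilizer of $t_1$, and its $G$-translates span $M$.

\begin{Lemma}\label{lem:rel}
Assume that $\alpha_i\neq0$. If $c\in\QQ^k_0$ and $\sum_jc_j\alpha_i^{(j)}=0$, then $\sum_jc_j\,d\log u^{(j)}=0$. In particular, the forms $\alpha_i^{(1)},\dots,\alpha_i^{(k)}$ are distinct.
\end{Lemma}

\begin{proof}
The vectors $c$ in question form a $G$-stable subspace $M$. For $c\in M$, the function $\chi_c=\sum c_j\varphi^{(j)}$ is killed by $\partial_i$, by \eqref{eq:phi}. For $c=c_M$ it lies in $\CC(t)$, hence in $\CC(x)$ by Lemma \ref{lem:const}. It then equals its average over $G$, which is $0$. So $\chi_c=0$ for all $c\in M$, and this is the first assertion. The second follows from Lemma \ref{lem:div}(2).
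\end{proof}

\begin{Lemma}\label{lem:poly}
We have $\alpha_0\neq0$. The function $x(t)$ is not a rational function of a polynomial $\psi(t)$ of degree at least $2$.
\end{Lemma}

\begin{proof}
If $\alpha_0=0$, then $x$ is totally ramified at $\infty$. For $i\geq1$, Proposition \ref{prop:var}(2) with $b=a_0$ shows that $\alpha_i$ vanishes there to order at least $k-1$. So $\alpha_i=0$ by \eqref{eq:zeros}. Then $v$ is constant by Lemma \ref{lem:div}(1), which contradicts Lemma \ref{lem:div}(2).

If $x$ factors through $\psi$, then $\nu_0$ is the pullback of a $\QQ$-divisor under $\psi$. So $\alpha_0$ is a pullback too, and two of its conjugates coincide. This contradicts Lemma \ref{lem:rel}.
\end{proof}

\section{Equations forced by bad singularities}\label{sec:thin}

\subsection{Moving a fiber of a fixed cover}

Let $x(t)$ be any rational function of degree $k$, and let $a$ be a point that is not a branch point. Let $I\subset x^{-1}(a)$ be a subset with $m$ elements. We regard $t_1,\dots,t_k$ as the local inverses of $x$ near $a$. For $g\in\CC(t)$, define a germ at $a$ by
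\[
\Phi_{I,g}=\sum_{t_j(a)\in I}g(t_j)-\frac mk\sum_{j=1}^kg(t_j).
\]
If $i$ is active and $a_i$ is not a branch point, then $I_i$ is a nonempty proper subset of $x^{-1}(a_i)$. We then regard $\nu_i$ as a nonzero vector in $\QQ^k_0$, so that $\Phi_{I_i,g}=\sum_j(\nu_i)_j\,g(t_j)$.

\begin{Proposition}\label{prop:span}
Assume that $i$ is active and that $a_i$ is not a branch point of $x$. Let $\rho$ be the ramification index of $x$ at $\infty$.
\begin{enumerate}
\item If $\rho\geq2$, then $\Phi_{I_i,t^l}$ has an isolated zero at $a_i$ for some $l$ with $1\leq l<\rho$.
\item If $\rho=1$, then the $G$-translates of $\nu_i$ span $\QQ^k_0$. Hence $\Phi_{I_i,g}$ vanishes identically only if $g\in\CC(x)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $M$ be the span of the translates of $\nu_i$, and let $M^\perp$ be its orthogonal complement in $\QQ^k_0$. We claim that
\begin{equation}\label{eq:perp}
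\sum_jc_j\alpha_i^{(j)}=0\qquad\text{for all }c\in M^\perp.
\end{equation}
On the Galois closure, this form has at most simple poles, all over $a_i$. Its residues are the products of $c$ with translates of $\nu_i$, so it is holomorphic. For $c=c_{M^\perp}$ it comes from the $t$-line, and so it vanishes. The translates of $c_{M^\perp}$ span $M^\perp$, which proves the claim.

(1) At $t=\infty$ we have the expansion
\begin{equation}\label{eq:expand}
\alpha_i=\sum_{l\geq1}\Phi_{I_i,t^l}(a_i)\,t^{-l-1}\,dt.
\end{equation}
By Proposition \ref{prop:var}(2), $\alpha_i$ vanishes there to order at least $\rho-1$. So $\Phi_{I_i,t^l}(a_i)=0$ for $1\leq l<\rho$.

Suppose that all these germs vanish identically. Then $\sum_jc_jt_j^l=0$ for all $c\in M$ and $1\leq l<\rho$. Expand in Puiseux series at $x=a_0$. After renumbering, $t_j$ has leading term $\gamma\zeta^j(x-a_0)^{-1/\rho}$ for $j\leq\rho$, where $\gamma\neq0$ and $\zeta$ is a primitive $\rho$-th root of unity. The other $t_j$ are bounded. Therefore $\sum_{j\leq\rho}c_j\zeta^{jl}=0$ for $1\leq l<\rho$, which means that $c_1=\dots=c_\rho$. Thus $(1,-1,0,\dots,0)\in M^\perp$, and \eqref{eq:perp} contradicts Lemma \ref{lem:rel}.

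(2) By \eqref{eq:perp} and Lemma \ref{lem:rel}, we have $\sum_jc_j\,d\log u^{(j)}=0$ for all $c\in M^\perp$. Take $z$ adapted to $a_0$, and fix a place of $\CC(t_1,\dots,t_k,y)$ over $P\in D$. Since $\rho=1$, exactly one $u^{(j_0)}$ has nonzero order there. Taking residues gives $c_{j_0}=0$ for all $c\in M^\perp$. As $G$ is transitive, $M^\perp=0$. Finally, if $\Phi_{I_i,g}$ vanishes identically, then $\sum c_jg(t_j)=0$ for all $c\in\QQ^k_0$, so all conjugates of $g$ are equal.
\end{proof}

\subsection{Thin sets}

Let $\Rat_k$ be the variety of rational functions $x(t)$ of degree $k$ with $x(\infty)\neq\infty$. Its coordinates are the $2k+1$ coefficients of the numerator and the monic denominator.

\begin{Definition}
A subset of $\Rat_k^\mu\times\bA^s$ is \emph{thin} if it is constructible over $\QQ$ and all its fibers over $\Rat_k^\mu$ have dimension less than $s$.
\end{Definition}

\begin{Proposition}\label{prop:thin}
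There are thin sets
\[
\cR_A\subset\Rat_k\times\bA^1,\qquad\cR_B\subset\Rat_k\times\bA^2,\qquad\cR_C\subset\Rat_k^2\times\bA^1,
\]
depending only on $k$, with the following properties.
\begin{enumerate}
\item[(A)] If $x$ is ramified at $\infty$, or if $f$ is not an immersion, then $(x,a_i)\in\cR_A$ for every active $i$.
\item[(B)] If neither holds and $C$ is not nodal, then $(x,a_i,a_j)\in\cR_B$ for all active $i\neq j$.
\item[(C)] Let $\tilde C\neq C$ be another $\bA^1$-curve of class $\beta$ through $P$, with function $\tilde x$. If $x$ and $\tilde x$ are unramified at $\infty$ and $(C\cdot\tilde C)_P>w$, then $(x,\tilde x,a_i)\in\cR_C$ for every active $i$.
\end{enumerate}
\end{Proposition}

\begin{proof}
For $x\in\Rat_k$ and $g\in\CC(t)$, let $\Sigma(x,g)\subset\CC$ consist of the branch points of $x$, the images of the poles of $g$, and the other points $a$ at which some $\Phi_{I,g}$ has an isolated zero.

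This set is finite, and it depends constructibly on $(x,g)$ when $\deg g$ is bounded. Indeed, consider the orderings $(q_1,\dots,q_k)$ of the unramified fibers of $x$ that contain no pole of $g$. They form a curve that is \'etale over the $x$-line. For each $m$, the equation $\sum_{j\leq m}g(q_j)=\frac mk\sum_jg(q_j)$ cuts out a closed subset of this curve, and we are taking its isolated points. Being isolated in a fiber of a morphism of finite type is an open condition.

\smallskip
(A) Let the fiber of $\cR_A$ over $x$ be the union of the sets $\Sigma(x,g)$, where $g=t^l$ with $1\leq l<k$, or $g=1/(q-t)$ with $x'(q)=0$. This is a thin set.

We may assume that $a_i$ is not a branch point. If $x$ is ramified at $\infty$, apply Proposition \ref{prop:span}(1). Otherwise $f'(q)=0$ for some $q\in\CC$. Then $x'(q)=0$, so $x(q)\neq a_i$. For $g=1/(q-t)$, Proposition \ref{prop:var}(3) gives
\[
\Phi_{I_i,g}(a_i)=(\alpha_i/dt)(q)=0.
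\]
Since $\deg g=1<k$, this zero is isolated by Proposition \ref{prop:span}(2).

\smallskip
(B) The point $a_0=x(\infty)$ and the form $\alpha_0$ are determined by $x$. Let $\cG(x)$ be the set of functions
\[
g=\sum_{j=1}^l\frac{\lambda_j}{q_j-t},\qquad l\in\{2,3\},\quad\lambda_1=1,\quad\lambda_j\neq0,
\]
where the $q_j\in\CC$ are distinct points over one $b\in\CC$, subject to the following conditions:
\begin{itemize}
\item $\sum\lambda_jx'(q_j)=0$, and if $l=3$ then some $x'(q_j)$ is nonzero;
\item if $b\neq a_0$, then $\sum\lambda_j(\alpha_0/dt)(q_j)=0$.
\end{itemize}
If $\dim\cG(x)\leq1$, let the fiber of $\cR_B$ over $x$ be $\bigcup_{g\in\cG(x)}\Sigma(x,g)^2$. Otherwise let it be empty. This is a thin set.

The function $x$ of our curve has $\dim\cG(x)\leq1$. Indeed, by Lemmas \ref{lem:rel} and \ref{lem:poly}, for all but finitely many $b$ the fiber is unramified and $\alpha_0/dx$ takes distinct values on it. For such $b$ the two linear conditions are independent, so only finitely many $g$ lie over $b$. For each remaining $b$, the $\lambda_j$ vary in a family of dimension at most $1$.

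No $g\in\cG(x)$ lies in $\CC(x)$. If one did, it would have the form $\gamma/(b-x)+\gamma'$ with $\gamma\neq0$, since its poles are simple and lie over $b$. Then $\lambda_jx'(q_j)=\gamma$ for every $j$, contrary to the first condition.

Now let $Q$ be a singular point of $C$ that is not a node. It lies outside $D$, and its branches are smooth. So it has two tangent branches, or three pairwise transverse branches. In either case we get a relation $\sum_{j\leq l}\lambda_jf'(q_j)=0$ with $\lambda_1=1$ and all $\lambda_j\neq0$. By Proposition \ref{prop:var}(3) for the index $0$, the corresponding $g$ lies in $\cG(x)$.

Let $i$ be active, and suppose that $a_i$ is neither a branch point nor equal to $b$. Then Proposition \ref{prop:var}(3) gives
\[
\Phi_{I_i,g}(a_i)=\sum_j\lambda_j(\alpha_i/dt)(q_j)=0,
\]
and this zero is isolated by Proposition \ref{prop:span}(2). So $a_i\in\Sigma(x,g)$ in all cases.

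\smallskip
(C) Write $x=a_0+\gamma/t+\cdots$ at $\infty$, and put $g=t/\gamma$. We mark the objects attached to $\tilde C$ by a tilde. Let the fiber of $\cR_C$ over a pair $(x,\tilde x)$ unramified at $\infty$ consist of the branch points of $x$ and $\tilde x$ and the isolated zeros of the germs $\Phi_{I,g}-\tilde\Phi_{\tilde I,\tilde g}$. Let the other fibers be empty. As before, this is a thin set. We may assume that $a_i$ is not a branch point of either cover.

Use the same fiber coordinate for both curves. They have the same class and point of contact, so $\Nm u/\Nm\tilde u$ has trivial divisor on $D$. It is inverted by $\iota$, hence equals $\pm1$. Thus $v/\tilde v=\pm(u/\tilde u)^k$ on any pair of sheets.

On the sheets through $P$, the hypothesis $(C\cdot\tilde C)_P>w$ says that $u/\tilde u=1+O(x-a_0)$. Since $\partial_ia_0=0$, the function $\partial_i\log(v/\tilde v)$ vanishes at $a_0$. By Proposition \ref{prop:var}(1), the functions $\alpha_i/dx$ and $\tilde\alpha_i/d\tilde x$ take the same value at $\infty$. By \eqref{eq:expand}, this means that
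\[
\Phi_{I_i,g}(a_i)=\tilde\Phi_{\tilde I_i,\tilde g}(a_i).
\]
It remains to show that these two germs are not equal.

Suppose that they are equal, and let $W$ be the $\QQ$-span of their Galois conjugates. By Proposition \ref{prop:span}(2),
\[
W=\Big\{\sum c_jg(t_j):c\in\QQ^k_0\Big\}=\Big\{\sum c_j\tilde g(\tilde t_j):c\in\QQ^k_0\Big\}.
\]
Each $\CC(x)$-embedding into Puiseux series at $a_0$ gives a linear functional on $W$, namely the coefficient of $(x-a_0)^{-1}$. In either description of $W$, the functionals so obtained are exactly the $k$ coordinates $c_j$. The Galois group permutes them as it permutes the $t_j$, and also as it permutes the $\tilde t_j$. So the two covers are isomorphic, by an isomorphism that takes $\nu_i$ to $\tilde\nu_i$.

After this identification, $\alpha_i=\tilde\alpha_i$. By \eqref{eq:phi} and Lemma \ref{lem:const}, the function $\varphi-\tilde\varphi$ lies in $\CC(x)$. It has trace $0$, so it vanishes. Hence $u/\tilde u$ is constant, and evaluating over $e_1$ shows that the constant is $1$. Then $z=\tilde z$ and $C=\tilde C$, a contradiction.
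\end{proof}

\section{Heights}\label{sec:height}

\subsection{A height inequality for the cover}

We write $h$ for the absolute logarithmic Weil height of a tuple of algebraic numbers. On a principally polarized abelian variety over $\Qb$, we write $\hat h$ for the N\'eron--Tate height attached to twice the polarization.

Over a small open subset of its base, a complex abelian scheme of relative dimension $g$ is real analytically a product with the torus $(\mathbb{R}/\mathbb{Z})^{2g}$. The projection to this torus is the \emph{Betti map}. We use the following two results.

\begin{Theorem}\label{thm:dgh}
Let $S\subset\bA^N$ be a smooth irreducible locally closed subvariety over $\Qb$. Let $\sigma$ be a section of a principally polarized abelian scheme over $S$ with level $3$ structure.
\begin{enumerate}
\item \textup{(Silverman--Tate \cite[Theorem A]{Sil}, \cite[Appendix A]{DGH})} There is a constant $\kappa$ such that $\hat h(\sigma(p))\leq\kappa(h(p)+1)$ for all $\Qb$-points $p$ of a dense open subset of $S$.
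\item \textup{(\cite[Theorem 1.6]{DGH})} Assume that the Betti map of $\sigma$ has real rank $2\dim S$ at some complex point. Then there is a constant $\kappa$ such that $h(p)\leq\kappa(\hat h(\sigma(p))+1)$ for all $\Qb$-points $p$ of a dense open subset of $S$.
\end{enumerate}
\end{Theorem}

Let $\cH$ be the set of tuples $\xi=(e,x,y_0)$, with $e=(e_1,\dots,e_4)$ and $x\in\Rat_k$, satisfying the following conditions:
\begin{itemize}
\item the numbers $e_1,\dots,e_4$ and $a_0=x(\infty)$ are distinct, and $y_0^2=\Delta(a_0)$;
\item $x(0)=e_1$ and $x(1)=e_2$;
\item $x$ is not a rational function of a polynomial of degree at least $2$.
\end{itemize}
This set is constructible over $\QQ$. By the formulas of Section \ref{sec:var}, each $\xi\in\cH$ determines the curves $D$ and $\Gamma$, the point $P=(a_0,y_0)$, and the divisor class
\[
\sigma(\xi)=k(\nu_0^+-\nu_0^-)\in\operatorname{Jac}(\Gamma).
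\]
From now on, $\kappa$ denotes positive constants that depend only on $k$.

\begin{Proposition}\label{prop:height}
For all $\xi\in\cH(\Qb)$, the following hold.
\begin{enumerate}
\item We have $\hat h(q-\iota q)\leq\kappa\big(h(\xi)+h(a)+1\big)$ for every $q\in\Gamma$ over a point $a\in\Qb$ with $\Delta(a)\neq0$ and $a\neq a_0$.
\item We have $h(\xi)\leq\kappa\big(\hat h(\sigma(\xi))+h(e,a_0)+1\big)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By Noetherian induction, it suffices to prove each inequality on a dense open subset of any irreducible variety $S$ contained in the relevant parameter space. We may shrink $S$ and pass to finite \'etale covers. So we may assume that $S$ is smooth, that the curves $\Gamma$ form a smooth family, and that their Jacobians have a level structure.

The pairs $(\xi,q)$ are quasi-finite over the pairs $(\xi,a)$, so (1) follows from Theorem \ref{thm:dgh}(1).

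For (2), fix an elliptic curve $A$ over $\Qb$ with a map of degree $2$ to $\PP^1$. After a further cover, the five functions $e_1,\dots,e_4,a_0$ lift to a map $\epsilon:S\to A^5$. We have $\hat h(\epsilon)\leq\kappa(h(e,a_0)+1)$. By Theorem \ref{thm:dgh}(2), it is enough to show that the Betti map of the section $(\sigma,\epsilon)$ of $\operatorname{Jac}(\Gamma)\times A^5$ is an immersion somewhere.

Suppose that it is not. By the constant rank theorem, it is constant along some nonconstant smooth arc $\xi_\tau$ in $S(\CC)$. Along this arc $D$ and $P$ are constant. The class $\sigma$ is $k(\infty^+-\infty^-)$ minus the pullback of $P-\iota P$, and this pullback has constant Betti coordinates. So $\infty^+-\infty^-$ has constant Betti coordinates as well.

Let $\omega_\tau$ be the differential on $\Gamma_\tau$ whose only poles are simple poles at $\infty^\pm$ with residues $\pm1$, and whose periods are purely imaginary. Up to sign, the exponentials of its periods give the unitary character of the line bundle $\mathcal{O}(\infty^+-\infty^-)$, that is, its Betti coordinates. Hence the periods of $\omega_\tau$ do not depend on $\tau$.

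Let $\phi=\int\omega_\tau$, with base point a fixed point of $\iota$, and let $\zeta=\int dx/y$ be a local coordinate on $D$. In a local coordinate $s$ on $\Gamma_\tau$ that varies smoothly with $\tau$, put
\[
\eta=\frac{\partial\phi}{\partial\tau}\,d\zeta-\frac{\partial\zeta}{\partial\tau}\,d\phi,
\]
where $d$ is the differential along $\Gamma_\tau$. Then $\eta/d\zeta$ is the derivative of $\phi$ with respect to $\tau$ at fixed $\zeta$. So $\eta$ does not depend on $s$. It is single-valued because the periods are constant.

The form $\eta$ is holomorphic away from $\infty^\pm$. At $\infty^\pm$, take $s$ centered at the point. Then $\phi\mp\log s$ is holomorphic, and $\partial\zeta/\partial\tau$ vanishes at $s=0$ because $P$ is constant. So $\eta$ is holomorphic there too. It is invariant under $\iota$ and $\Gamma_\tau/\iota=\PP^1$, hence $\eta=0$. It follows that $\chi=\omega_\tau/d\zeta$, as an algebraic function of $x$, does not depend on $\tau$.

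We have $\chi\in\CC(t)$, and we claim that $\CC(x,\chi)=\CC(t)$. Write $\CC(x,\chi)=\CC(\psi)$. The form $\chi\,dx=y\,\omega_\tau$ is a pullback under $\psi$, and $t=\infty$ is its only pole over $a_0$. So $\infty$ is the only point in its fiber of $\psi$, and we may take $\psi$ to be a polynomial. By the definition of $\cH$, it has degree $1$.

The covers $x_\tau$ are therefore all isomorphic. An isomorphism class contains only finitely many functions with prescribed values at $0$, $1$ and $\infty$. So the arc is constant, a contradiction.
\end{proof}

\subsection{Avoiding thin sets}

We return to Assumptions \ref{ass}. After an affine change of $t$, we have $x(0)=e_1$ and $x(1)=e_2$. By Lemma \ref{lem:poly}, each $\bA^1$-curve then gives a point $\xi\in\cH(\CC)$.

\begin{Theorem}\label{thm:avoid}
Let $\cR\subset\Rat_k^\mu\times\bA^s$ be thin. There is a constant $w_*$, depending only on $\cR$, with the following property. Consider $\mu$ $\bA^1$-curves of class $\beta$ through the same $P$, and let $\mathbf{x}\in\Rat_k^\mu$ be the tuple of their functions. Assume that
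\[
r\geq\mu(2k-2)+s,\qquad\text{or that}\qquad r\geq s\ \text{ and }\ w\geq w_*.
\]
Then $(\mathbf{x},a_{i_1},\dots,a_{i_s})\notin\cR$ for some distinct active indices $i_1,\dots,i_s$.
\end{Theorem}

\begin{proof}
Each function has $2k+1$ coefficients and three prescribed values. So $K(\mathbf{x})$ has transcendence degree at most $\mu(2k-2)$ over $K(a_0)$. If $r\geq\mu(2k-2)+s$, then by Lemma \ref{lem:indep} some $s$ of the active $a_i$ are algebraically independent over $K(\mathbf{x})$. They cannot lie in the fiber $\cR_{\mathbf{x}}$, and we are done.

We may thus assume that $s\leq r<\mu(2k-2)+s$. In the rest of the proof, the constants $\kappa$ may depend on $\cR$, but not on the curves. Number the active indices $1,\dots,r$, and suppose that $(\mathbf{x},a_1,\dots,a_s)\in\cR$.

The set $\cR$ is a Boolean combination of the zero sets of finitely many polynomials over $\QQ$. One of them, say $T$, vanishes at our point, while $T(\mathbf{x},\cdot)$ is not the zero polynomial. Otherwise $\cR_{\mathbf{x}}$ would contain an open neighborhood of $(a_1,\dots,a_s)$. Let $l\geq1$ be minimal such that $T(\mathbf{x},a_1,\dots,a_l,\cdot)$ is zero. Then $a_l$ is a root of a nonzero polynomial in one variable. Its coefficients are polynomials in $\mathbf{x},a_1,\dots,a_{l-1}$, taken from a finite list that depends only on $\cR$.

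For each of the $\mu$ curves, Lemma \ref{lem:div}(1) gives the relation
\begin{equation}\label{eq:pell}
w\,\sigma(\xi)=-\sum_{i=1}^rk(\nu_i^+-\nu_i^-)\qquad\text{in }\operatorname{Jac}(\Gamma).
\end{equation}
The right side is a sum of at most $2k^2r$ classes $q-\iota q$, with each $q$ over one of $a_1,\dots,a_r$.

All these data are defined over a finitely generated extension of $\Qb$. Spread them out over an irreducible $\Qb$-variety $V$. After shrinking $V$, at every point of $V(\Qb)$ the tuples $\xi$ lie in $\cH$, the relations \eqref{eq:pell} hold, and the polynomial satisfied by $a_l$ is nonzero. At such points,
\begin{equation}\label{eq:h1}
h(a_l)\leq\kappa\Big(h(\mathbf{x})+\sum_{i=1}^{l-1}h(a_i)+1\Big).
\end{equation}
Since $\hat h$ is a positive semidefinite quadratic form, \eqref{eq:pell} and Proposition \ref{prop:height}(1) give
\[
w^2\,\hat h(\sigma(\xi))\leq\kappa\Big(h(\xi)+\sum_{i=1}^rh(a_i)+1\Big).
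\]
Insert this in Proposition \ref{prop:height}(2). If $w$ is large in terms of the constants, the term $h(\xi)$ on the right can be absorbed on the left. Summing over the $\mu$ curves, we find
\begin{equation}\label{eq:h2}
h(\mathbf{x})\leq\frac{\kappa}{w^2}\sum_{i=1}^rh(a_i)+\kappa\big(h(e,a_0)+1\big).
\end{equation}
Combining \eqref{eq:h1} and \eqref{eq:h2}, we see that if $w$ exceeds a bound $w_*$ depending only on $\cR$, then
\[
h(a_l)\leq\kappa\Big(h(e,a_0)+\sum_{1\leq i\leq r,\ i\neq l}h(a_i)+1\Big)\qquad\text{on }V(\Qb).
\]

On the other hand, by Lemma \ref{lem:indep} the function $a_l$ on $V$ is transcendental over the field generated by $e$ and the other $a_i$. So there is a curve in $V$, defined over $\Qb$, on which $a_l$ is nonconstant while $e$ and the other $a_i$ are constant. On this curve $h(a_l)$ is unbounded, a contradiction.
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:bps}}

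\begin{proof}[Proof of Theorem \ref{thm:main}]
For fixed $D$ and $\beta$, the tuples $(O,P_1,\dots,P_n)$ for which one of the conclusions fails form a constructible set defined over $K$. So it suffices to prove the conclusions under Assumptions \ref{ass}. Let $w_*(k)$ be the largest of the constants that Theorem \ref{thm:avoid} attaches to $\cR_A$, $\cR_B$ and $\cR_C$.

For (A), apply Theorem \ref{thm:avoid} to $\cR_A$, with $\mu=s=1$. By Proposition \ref{prop:thin}(A), the map $f$ is an immersion and $x$ is unramified at $\infty$. As $C$ has only one branch at $P$, it is smooth there.

The hypotheses of (B) and (C) each imply those of (A). Statement (B) now follows from Proposition \ref{prop:thin}(B) and Theorem \ref{thm:avoid} with $\mu=1$ and $s=2$.

For (C), Proposition \ref{prop:thin}(C) and Theorem \ref{thm:avoid} with $\mu=2$ and $s=1$ give $(C\cdot\tilde C)_P\leq w$. The opposite inequality holds because both curves are smooth at $P$ and have contact of order $w$ with $D$.
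\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bps}]
An ample class with $\beta\cdot F=k$ has $0<m_i<k$ for all $i\geq1$, and it is determined by $w$ and the $m_i$. So only finitely many such classes have $w<w_*(k)$. For the others, (1) follows from Theorem \ref{thm:main}.

At a $\beta$-primitive point, the stable log maps are the normalizations of the $\bA^1$-curves, and an immersed one contributes $1$ \cite[\S1.1 and Proposition 1.7(2)]{CGKT2}. This proves (2).

For (3), fix an origin on $D$, so that restriction of line bundles defines a homomorphism $\operatorname{res}:\Pic X\to D$. As the pair varies, with its boundary identified with $D$, this homomorphism runs through a dense open subset of $\operatorname{Hom}(\Pic X,D)$.

Suppose that $\beta=\beta'+\beta''$ is one of the finitely many decompositions into nonzero pseudo-effective classes, and that $P\in D(\beta)\cap D(\beta')$. Then $\operatorname{res}(w\beta'-w'\beta)=0$, where $0<w'=\beta'\cdot D<w$. For a general pair this forces $w\beta'=w'\beta$, which is impossible when $\beta$ is indivisible. So every $P\in D(\beta)$ is $\beta$-primitive.

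Since $\beta$ is part of a basis of $\Pic X$, the variety of pairs $(\operatorname{res},P)$ with $\operatorname{res}(\beta)=wP$ is a power of $D$, and hence irreducible. By deformation invariance, $\cN^P_\beta(X,D)$ does not depend on $P$. So $\cN_\beta(X,D)=w^2\,\cN^P_\beta(X,D)$.

Finally, the log-local theorem \cite{vGGR} says that $\cN_\beta(X,D)$ is $(-1)^{w-1}w$ times the genus $0$ Gromov--Witten invariant of the total space of $K_X$ in class $\beta$. For indivisible $\beta$, the latter invariant is $n_\beta(K_X)$. Together with (2), this proves (3).
\end{proof}

\end{document}
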